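\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal Oleinik estimate]{The optimal Oleinik estimate for the Burgers--Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35L03; Secondary: 35L67, 35F21}
\keywords{Burgers--Poisson equation, entropy solutions, Oleinik estimate, characteristics}

\begin{abstract}
We prove that weak entropy solutions of the Burgers--Poisson equation with initial data of $\bL^1$-norm $M$ satisfy $u_x\le 1/t+C\ln(1+M^{1/3})$ for all $t>0$. The order of the last term is optimal for every $M$, and its best value is asymptotic to $\frac14\ln M$ as $M\to\infty$. The analogous problem is solved for the $\bL^2$-norm, where a power bound was known. We also show that the $\bL^1$-norm of a solution grows at most linearly in time, and at most like $\sqrt t$ for data of bounded variation.
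\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the Burgers--Poisson, or Fornberg--Whitham, equation
\begin{equation}\label{BP}
u_t+\Big(\frac{u^2}{2}\Big)_x=[G*u]_x\,,\qquad u(0,\cdot)=\bar u\,,\qquad G(x)=-\frac12e^{-|x|}.
\end{equation}
The potential $\varphi=G*u$ satisfies $\varphi_{xx}-\varphi=u$. The equation goes back to Whitham's work on water waves \cite{W}, and \cite{H} surveys its theory. Since smooth solutions may break, global solutions are sought in the following class, taken from \cite{GN}.

\begin{definition}
A function $u\in C([0,\infty[,\bL^1(\R))\cap\bL^\infty_{loc}(]0,\infty[,\bL^\infty(\R))$ is a {\bf weak entropy solution} of \eqref{BP} if $u(0,\cdot)=\bar u$ and, for every $k\in\R$,
\[
|u-k|_t+\Big(\sign(u-k)\frac{u^2-k^2}{2}\Big)_x\le\sign(u-k)\,[G_x*u]
\]
in the sense of distributions on $]0,\infty[\times\R$.
\end{definition}

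We write $\norm{\cdot}_p$ for the norm of $\bL^p(\R)$. The inequality $u_x(t,\cdot)\le Z$ means that $u(t,y)-u(t,x)\le Z(y-x)$ for all $x<y$.

Fellner and Schmeiser \cite{FS} constructed solutions for data of bounded variation. Grunert and Nguyen \cite[Theorem 1.2]{GN} proved existence and uniqueness for every $\bar u\in\bL^1(\R)$, with the bounds
\begin{gather}
\norm{u(t)}_1\le e^t\norm{\bar u}_1\,,\qquad \norm{u(t)-v(t)}_1\le e^t\norm{\bar u-\bar v}_1\,,\label{GN1}\\
u_x(t,\cdot)\le\frac1t+2+2t+4te^t\norm{\bar u}_1\,.\label{GN2}
\end{gather}
Here $v$ is the solution with data $\bar v$. M{\ae}hlen and Xue \cite[Theorem 2.1 and Corollary 2.4]{MX} removed the growth in time from \eqref{GN2} by working with the energy. For $\bar u\in\bL^2(\R)$ they obtained
\begin{equation}\label{MX}
\norm{u(t)}_2\le\norm{\bar u}_2\,,\qquad u_x(t,\cdot)\le\frac1t+12^{1/5}\norm{\bar u}_2^{2/5}.
\end{equation}
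To our knowledge this is the best Oleinik type estimate available for \eqref{BP}. SBV regularity is proved in \cite{GiN}, and general convex fluxes are treated in \cite{FN}.

Our aim is to find the true size of the correction to the term $1/t$. For $q\in\{1,2\}$ and $M>0$, let $\Omega_q(M)$ be the least constant such that
\[
u_x(t,\cdot)\le\frac1t+\Omega_q(M)\qquad\text{for all }t>0\text{ and all }\bar u\in\bL^1(\R)\text{ with }\norm{\bar u}_q\le M.
\]
Throughout the paper, $C$ denotes a positive absolute constant, whose value may change from line to line.

\begin{theorem}\label{thm1}
For every $\bar u\in\bL^1(\R)$ and $t>0$, the weak entropy solution of \eqref{BP} satisfies
\begin{equation}\label{main}
u(t,y)-u(t,x)\le\Big[\frac1t+C\ln\big(1+\norm{\bar u}_1^{1/3}\big)\Big](y-x),\qquad x<y\,.
\end{equation}
More precisely, the following statements hold for $q=1,2$.
\begin{itemize}
\item[(i)] For every $M>0$,
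\[
C^{-1}\ln\big(1+M^{\frac q{2q+1}}\big)\le\Omega_q(M)\le C\ln\big(1+M^{\frac q{2q+1}}\big).
\]
\item[(ii)] For every $M\ge3$,
\[
-C\ln\ln M\le\Omega_q(M)-\frac{q}{2(q+1)}\ln M\le C.
\]
\item[(iii)] For every $\bar u\in\bL^1(\R)$, one has $u_x(t,\cdot)\le5$ for all sufficiently large $t$.
\end{itemize}
\end{theorem}

Thus the power in \eqref{MX} is optimal for small data, while for large data it can be replaced by $\frac13\ln\norm{\bar u}_2+C$. The logarithm cannot be removed, but by (iii) it is a transient effect. Our second result improves the first bound in \eqref{GN1}.

\begin{theorem}\label{thm2}
Let $\bar u\in\bL^1(\R)$, $M=\norm{\bar u}_1$ and $m_j=\int_j^{j+1}|\bar u|\,dx$. For all $t>0$,
\begin{equation}\label{growth}
\norm{u(t)}_1\le C(1+M)^{1/4}\Big[M+\sum_{j\in\mathbb Z}\min\big\{t\,m_j,\ \sqrt t\;m_j^{5/6}\big\}\Big].
\end{equation}
In particular, $\norm{u(t)}_1\le C(1+M)^{1/4}(1+t)M$. Moreover,
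\begin{equation}\label{growth2}
\norm{u(t)}_1\le C(1+M)^{1/4}\sqrt{1+t}\,\norm{\bar u}_X\,,\qquad\norm{\bar u}_X=\sum_{j\in\mathbb Z}\norm{\bar u}_{\bL^2([j,j+1])}.
\end{equation}
The rate in \eqref{growth2} is optimal: for every $t\ge1$ there is a smooth $\bar u\ne0$ with $M\le 1$ and $\norm{u(t)}_1\ge C^{-1}\sqrt t\,\norm{\bar u}_X\ge C^{-1}\sqrt t\,M$.
\end{theorem}

Since $\norm{\bar u}_X\le\norm{\bar u}_1+\text{Tot.Var.}\{\bar u\}$, the growth is $O(\sqrt t)$ for integrable data of bounded variation. For general data in $\bL^1(\R)$, we do not know whether $O(t)$ can be lowered to $O(\sqrt t)$. We also leave open the $\ln\ln M$ gap in Theorem~\ref{thm1}(ii). The stability estimate in \eqref{GN1} is used but not improved.

The proof of Theorem~\ref{thm1} rests on the Lax--Oleinik formula for the primitive $U$ of $u$. It is classical that $U$ has two-sided quadratic bounds at interior points of a minimizing curve, with constants depending on the potential; see \cite{Be,CS}. Here the potential is itself a convolution of $U$, and we use this to close the bounds with absolute constants. Along a minimizer which survives until time $b$, the term $\varphi_{xx}$ that drives the slope is then at most $\frac1{2(b-t)}$, up to an integrable error. This produces the logarithm. A focusing compression wave shows that the factor $\frac12$ is attained. For small data we combine the $\bL^1$-contraction of Burgers' equation with an oscillatory integral estimate.

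Section~\ref{sec:2} contains the a priori estimates. Theorem~\ref{thm1} is proved in Section~\ref{sec:3} and Theorem~\ref{thm2} in Section~\ref{sec:4}.

\section{A priori estimates and minimizing characteristics}\label{sec:2}

\noindent{\bf 1. Basic facts.} Set $K=G_x=\frac12\sign(x)e^{-|x|}$. Then $\varphi_x=K*u$ and
\[
K_x=\delta_0+G,\qquad\norm G_1=\norm K_1=1,\qquad\norm G_\infty=\norm K_\infty=\norm G_2=\tfrac12\,.
\]
If $u_1,u_2$ are bounded entropy solutions of Burgers' equation with bounded sources $g_1,g_2$, then Kru\v zkov's argument \cite{K} gives
\begin{equation}\label{kato}
\partial_t(u_1-u_2)^++\partial_x\Big(\frac{u_1+u_2}2\,(u_1-u_2)^+\Big)\le(g_1-g_2)^+.
\end{equation}

By \eqref{GN1}, the upper bounds in Theorems~\ref{thm1} and \ref{thm2} pass to the limit when $\bar u$ is approximated by its truncations. For Theorem~\ref{thm1}(iii) we may restart at $t=1$. Hence \emph{we assume from now on that $0\neq\bar u\in\bL^1(\R)\cap\bL^\infty(\R)$}. Put
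\[
\Lambda(t)=\int_0^t\norm{\varphi_x(\sigma)}_\infty d\sigma.
\]
Applying \eqref{kato} on $[t_0,t]$ and letting $t_0\to0$, we find $|u(t,\cdot)|\le\norm{\bar u}_\infty+\Lambda(t)$. So $u$ is bounded on finite time intervals and is the solution considered in \cite{MX}. The functions $\varphi,\varphi_x$ are continuous, and $\norm{\varphi_{xx}(t)}_\infty\le2\norm{u(t)}_\infty$.

\medskip
\noindent{\bf 2. Decay of the amplitude.}

\begin{lemma}\label{lem:amp}
For $q=1,2$ and all $t>0$,
\begin{gather}
\norm{u(t)}_\infty\le\Big(\frac{(q+1)\norm{\bar u}_q^q}{t}\Big)^{\frac1{q+1}}+\Lambda(t),\label{amp1}\\
\norm{u(t)}_\infty\le C\norm{\bar u}_q^{\frac q{q+1}}\big(1+t^{-\frac1{q+1}}\big).\label{amp2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w$ be the entropy solution of Burgers' equation with data $\bar u$. From $w_x\le1/t$ and $\norm{w(t)}_q\le\norm{\bar u}_q$ we get $\norm{w(t)}_\infty^{q+1}\le(q+1)\norm{\bar u}_q^q/t$. The functions $\pm\Lambda(t)+w(t,x\mp\int_0^t\Lambda)$ are entropy solutions with sources $\pm\dot\Lambda$. By \eqref{kato}, $u$ lies between them, which proves \eqref{amp1}.

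Since $\dot\Lambda\le\norm u_\infty$, Gronwall's inequality yields \eqref{amp2} for $t\le2$. For $t>2$, restart at time $t-1$ to obtain $\norm{u(t)}_\infty\le C\norm{u(t-1)}_2^{2/3}\le C\norm{u(1)}_2^{2/3}$. It remains to note that $\norm{u(1)}_2\le\norm{\bar u}_2$ and $\norm{u(1)}_2^2\le\norm{u(1)}_1\norm{u(1)}_\infty\le C\norm{\bar u}_1^{3/2}$.
\end{proof}

\noindent{\bf 3. The linear flow.} Let $E_t$ be the group generated by $f\mapsto K*f$. It is unitary on $\bL^2(\R)$, with symbol $e^{-it\omega(\xi)}$, where
\[
\omega(\xi)=\frac{\xi}{1+\xi^2}\,,\qquad\omega''(\xi)=\frac{2\xi(\xi^2-3)}{(1+\xi^2)^3}\,.
\]
We use van der Corput's lemma \cite[Chapter VIII]{S}: if $|\Phi''|\ge\lambda>0$ on an interval $I$, then $|\int_Ie^{i\Phi}\psi|\le C\lambda^{-1/2}(\sup_I|\psi|+\int_I|\psi'|)$.

\begin{lemma}\label{lem:lin}
For $t>0$ and $f\in\bL^1(\R)$,
\[
\norm{E_tf-f}_2\le2\sqrt t\,\norm f_1\,,\qquad\norm{K*E_tf}_\infty\le C\norm f_1\,.
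\]
\end{lemma}

\begin{proof}
The first bound follows from $\int\min\{4,t^2\xi^{-2}\}\,d\xi=8t$ and Plancherel's theorem. For the second, since $K$ is bounded, it suffices to estimate
\[
\int_\R\omega(\xi)\big(e^{-it\omega(\xi)}-1\big)e^{ix\xi}\,d\xi
\]
uniformly in $t,x$. The region $|\xi|\le2$ contributes at most $4$. The region $|\xi|\ge\max\{2,t\}$ contributes at most $2$, because there the integrand is bounded by $t\xi^{-2}$.

If $t>2$, the region $2\le|\xi|\le t$ remains. The term $-1$ gives a multiple of $\int_2^t\xi\omega(\xi)\frac{\sin x\xi}{\xi}\,d\xi$. This is uniformly bounded by the second mean value theorem, as $\xi\omega(\xi)$ is monotone and bounded. For the other term we use $|\omega''(\xi)|\ge C^{-1}|\xi|^{-3}$. By van der Corput's lemma, the part where $2^n\le|\xi|\le2^{n+1}$ contributes at most $C2^{-n}(2^{3n}/t)^{1/2}=C(2^n/t)^{1/2}$. The sum over $2^n\le t$ is bounded.
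\end{proof}

\noindent{\bf 4. The source term up to time $M^{-1/3}$.}

\begin{lemma}\label{lem:small}
There is an absolute constant $B\ge1$ with the following property. Let $M=\norm{\bar u}_1$ and $T_M=(B^2M)^{-1/3}$. For $0<t\le T_M$,
\begin{equation}\label{small1}
\norm{\varphi_x(t)}_\infty\le BM,\qquad\norm{u(t)}_\infty\le3\sqrt{M/t}\,,\qquad\norm{u(t)}_2^2\le8M^{3/2}t^{-1/2},
\end{equation}
and one can write $u(t)=s(t)+r(t)$ with
\begin{equation}\label{small2}
\norm{s(t)}_1\le M,\qquad\norm{r(t)}_2^2\le2BM^2t\,.
\end{equation}
Consequently, $\norm{u(t)}_2\le CM^{5/6}$ for all $t\ge T_M/2$.
\end{lemma}

\begin{proof}
Fix $B\ge1$, and assume that $\norm{\varphi_x}_\infty\le BM$ on $[0,T]$ for some $T\le T_M$. We derive the other bounds on $]0,T]$, and then improve this one. The constants $C$ below do not depend on $B$.

For $t\le T$ we have $BMt\le\sqrt{M/t}$, so \eqref{amp1} gives $\norm{u(t)}_\infty\le3\sqrt{M/t}$. Let $r$ be the entropy solution of
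\[
r_t+(r^2/2)_x=\varphi_x\,,\qquad r(0)=0,
\]
and put $s=u-r$. As $u$ and $r$ have the same source, \eqref{kato} gives $\norm{s(t)}_1\le M$. Since $K$ is odd, $\int u\varphi_x\,dx=0$. The energy inequality for $r$ therefore reads
\[
\frac12\norm{r(t)}_2^2\le\int_0^t\!\!\int r\varphi_x\,dx\,d\sigma=-\int_0^t\!\!\int s\varphi_x\,dx\,d\sigma\le BM^2t,
\]
which is \eqref{small2}. From $\norm u_2^2\le\norm u_\infty\norm s_1+\norm u_2\norm r_2$ we deduce
\[
\norm{u(t)}_2^2\le2M\norm{u(t)}_\infty+\norm{r(t)}_2^2\le8M^{3/2}t^{-1/2}.
\]

By Duhamel's formula, $u(t)=E_t\bar u+V_x(t)$ with $V(t)=-\frac12\int_0^tE_{t-\sigma}[u^2(\sigma)]\,d\sigma$. The bounds just proved imply
\[
\norm{V(t)}_2\le\frac12\int_0^t\norm{u(\sigma)}_\infty\norm{u(\sigma)}_2\,d\sigma\le18M^{5/4}t^{1/4}.
\]
Moreover $V_x=(s-\bar u)+(r-E_t\bar u+\bar u)$. The first term has $\bL^1$-norm at most $2M$. By Lemma~\ref{lem:lin}, the second has $\bL^2$-norm at most $CM\sqrt{Bt}$. Taking $h=\sqrt{Mt}$, we obtain
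\[
|V(t,x)|\le\frac1h\int_x^{x+h}|V|+\int_x^{x+h}|V_x|\le18M+2M+CM(B^2Mt^3)^{1/4}\le CM.
\]
Since $\varphi_x=K*E_t\bar u+V+G*V$, Lemma~\ref{lem:lin} shows that $\norm{\varphi_x}_\infty\le C_1M$ on $[0,T]$, with $C_1\ge1$ independent of $B$.

Choose $B=2C_1$. The map $t\mapsto\norm{\varphi_x(t)}_\infty$ is continuous and is at most $M/2$ at $t=0$. Hence the assumption holds with $T=T_M$. The last assertion follows from \eqref{small1} at $t=T_M/2$ and the monotonicity of the energy.
\end{proof}

\noindent{\bf 5. Minimizing characteristics.} The primitive $U(t,x)=\int_{-\infty}^xu(t,z)\,dz$ is a locally Lipschitz solution of
\[
U_t+\tfrac12U_x^2=\varphi\,.
\]
By \eqref{GN2} it is semiconcave in $x$ for $t>0$. Regarding $\varphi$ as given, $U$ is therefore the viscosity solution, and it is represented by the Lax--Oleinik formula \cite{CS,L}. This means that
\begin{equation}\label{LO}
U(b,\gamma(b))-U(a,\gamma(a))\le\int_a^b\Big[\frac12\dot\gamma(t)^2+\varphi(t,\gamma(t))\Big]dt
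\end{equation}
for all $0\le a<b$ and all Lipschitz curves $\gamma$, and that for every $x$ equality holds for some curve with $\gamma(b)=x$. We call a curve giving equality a \emph{minimizer}. It is also a minimizer on every subinterval, and it solves
\begin{equation}\label{EL}
\ddot\gamma=\varphi_x(t,\gamma).
\end{equation}

Given a minimizer $\gamma$ on $[a,b]$, define
\begin{align*}
D(t,y)&=U(t,\gamma(t)+y)-U(t,\gamma(t))-\dot\gamma(t)\,y\,,\\
Q(t,y)&=\varphi(t,\gamma(t)+y)-\varphi(t,\gamma(t))-\varphi_x(t,\gamma(t))\,y\,.
\end{align*}
Let $t\ne t'$ belong to $[a,b]$, let $J$ be the interval between them, and put $\theta(\sigma)=\frac{\sigma-t'}{t-t'}$. Apply \eqref{LO} on $J$ to the curve $\gamma+\theta y$ and subtract the equality for $\gamma$. By \eqref{EL}, the terms in the integral which are linear in $y$ form the derivative of $\dot\gamma\theta y$. Thus
\begin{equation}\label{var}
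\sign(t-t')\,D(t,y)\le\frac{y^2}{2|t-t'|}+\int_JQ(\sigma,\theta(\sigma)y)\,d\sigma\,.
\end{equation}

Since $|Q(\sigma,y)|\le\norm{u(\sigma)}_\infty y^2$, we have $D(t,y)\le O(y^2)$ for $t>a$ and $D(t,y)\ge-O(y^2)$ for $t<b$. As $u(t,\cdot)$ has one-sided limits for $t>0$, the following properties hold.
\begin{itemize}
\item[(P1)] For $a<t<b$, the function $u(t,\cdot)$ is continuous at $\gamma(t)$ and $\dot\gamma(t)=u(t,\gamma(t))$. This identity also holds at $t=b$ if $u(b,\cdot)$ is continuous at $\gamma(b)$.
\item[(P2)] One has $u(a,\gamma(a)-)\le\dot\gamma(a)\le u(a,\gamma(a)+)$ whenever these limits exist.
\item[(P3)] Two minimizers which meet at a time interior to both domains coincide on their common domain. This follows from (P1) and uniqueness for \eqref{EL}.
\end{itemize}

\medskip
\noindent{\bf 6. An estimate independent of the data.} For a minimizer $\gamma$ on $[a,b]$, set
\[
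\tau=b-a,\qquad d(t)=\min\{t-a,\,b-t\},\qquad f(t)=(u+\varphi)(t,\gamma(t)).
\]
Thus $f$ is the value of $\varphi_{xx}$ along $\gamma$.

\begin{lemma}\label{lem:key}
If $\tau\le\frac14$, then $|f(t)|\le2/d(t)$ for $a<t<b$. Moreover,
\begin{equation}\label{key}
f(t)\le\frac1{2(b-t)}+\frac1\tau+7+7\ln\frac{\tau}{2(b-t)}\qquad\text{for }\ \frac{a+b}2\le t<b\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $N(t)=\sup_{y\ne0}|D(t,y)|/y^2$ and $N^*=\sup_{a<t<b}d(t)N(t)$. By \eqref{var} with $t'=t\pm d(t)$ and the boundedness of $u$, the number $N^*$ is finite.

We first estimate $Q$ in terms of $N$. Fix $t\in\,]a,b[$ and let $\psi=K*D(t,\cdot)$. Since $D_y=u(t,\gamma(t)+y)-\dot\gamma(t)$ and $\int G=-1$, we have
\[
\psi(y)=\varphi(t,\gamma(t)+y)+\dot\gamma(t).
\]
Hence $Q(t,y)=\psi(y)-\psi(0)-\psi'(0)y$ and, by (P1),
\begin{equation}\label{fD}
f(t)=\psi(0)=\frac12\int_0^\infty e^{-y}\big[D(t,-y)-D(t,y)\big]dy\,.
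\end{equation}
Furthermore $\psi'=D+G*D$ and $(G*D)'=\psi$. The bound $|D|\le Ny^2$ gives
\[
|\psi(y)|\le N(y^2+2),\qquad|\psi'(0)|=|G*D(0)|\le2N.
\]
For $|y|\ge1$ this yields $|Q|\le N(y^2+4+2|y|)\le7Ny^2$. For $|y|\le1$ it yields $|\psi'(y)-\psi'(0)|\le Ny^2+3N|y|\le4N|y|$, so $|Q|\le2Ny^2$. In both cases
\begin{equation}\label{QN}
|Q(t,y)|\le7N(t)\,y^2.
\end{equation}

Now take $t'=t\pm d(t)$ in \eqref{var}. Since $d$ is $1$-Lipschitz, $\theta(\sigma)\le d(\sigma)/d(t)$ on $J$, and thus
\[
\int_J\theta^2N\,d\sigma\le\frac{N^*}{d(t)}\int_J\theta\,d\sigma=\frac{N^*}2\,.
\]
By \eqref{QN} it follows that
\begin{equation}\label{Nt}
N(t)\le\frac1{2d(t)}+\frac72N^*.
\end{equation}
Multiplying by $d(t)\le\frac18$ we get $N^*\le\frac12+\frac7{16}N^*$. Hence $N^*\le1$, and \eqref{fD} gives $|f|\le2N\le2/d$.

Finally let $t\ge\frac{a+b}2$. Then \eqref{Nt} implies
\[
-D(t,y)\le\Big[\frac1{2(b-t)}+\frac72\Big]y^2.
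\]
On the other hand, \eqref{var} with $t'=a$, together with \eqref{QN} and $N\le1/d$, gives
\[
\frac{D(t,y)}{y^2}\le\frac1{2(t-a)}+7\int_a^t\frac{(\sigma-a)^2}{(t-a)^2}\frac{d\sigma}{d(\sigma)}\le\frac1\tau+\frac72+7\ln\frac\tau{2(b-t)}\,.
\]
Inserting both bounds in \eqref{fD} and using $\frac12\int_0^\infty y^2e^{-y}dy=1$, we obtain \eqref{key}.
\end{proof}

\section{The optimal Oleinik type estimate}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Steps 1--3 give the upper bounds, Steps 4--6 the lower bounds, and Step 7 proves (iii). The estimate \eqref{main} is the upper bound in (i) for $q=1$.

\medskip
\noindent{\bf 1. The slope at the end of a minimizer.} By \eqref{GN2}, $u(b,\cdot)$ is differentiable almost everywhere and the singular part of its derivative is non-positive. It therefore suffices to bound $u_x(b,x)$ at points of differentiability.

Let $\gamma$ be a minimizer on $[a,b]$ ending at such a point. Take $t=b$, $t'=a$ in \eqref{var}, divide by $y^2/2$ and let $y\to0$. By (P1), $\varphi_{xx}(\sigma,\cdot)$ is continuous at $\gamma(\sigma)$ for $a<\sigma<b$. Dominated convergence then gives
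\begin{equation}\label{slope}
u_x(b,x)\le\frac1\tau+\int_a^b\Big(\frac{t-a}\tau\Big)^2f(t)\,dt\,.
\end{equation}

\medskip
\noindent{\bf 2. Upper bound for large data.} Choose $\tau=\min\{b,\frac14\}$, and let $A$ be the supremum of $\norm{u(t)}_\infty$ over $[b-\frac\tau2,b]$. By Lemma~\ref{lem:key}, the first half of $[a,b]$ contributes at most $\frac14$ to the integral in \eqref{slope}.

On the second half we use both \eqref{key} and $f\le2A$. The last three terms in \eqref{key} are non-negative, with integral $\frac12+7\tau\le\frac94$. In addition,
\[
\int_0^{\tau/2}\min\Big\{2A,\frac1{2\sigma}\Big\}d\sigma\le\frac12+\frac12\ln^+(2\tau A).
\]
Altogether,
\[
u_x(b,\cdot)\le\frac1\tau+3+\frac12\ln^+(2\tau A)\le\frac1b+7+\frac12\ln^+(2\tau A).
\]
Since $b-\frac\tau2\ge\frac\tau2$, \eqref{amp2} gives $\tau A\le C\norm{\bar u}_q^{q/(q+1)}$. Therefore
\[
\Omega_q(M)\le\frac q{2(q+1)}\ln^+M+C.
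\]
This is the upper bound in (ii), and it implies the one in (i) for $M\ge1$.

\medskip
\noindent{\bf 3. Upper bound for small data.} For $q=2$ this is \eqref{MX}. For $q=1$, let $M=\norm{\bar u}_1\le1$. If $b\le T_M$, then \eqref{slope} with $a=0$ and \eqref{small1} yield
\[
u_x(b,\cdot)\le\frac1b+6\int_0^b\sqrt{M/t}\,dt=\frac1b+12\sqrt{Mb}\le\frac1b+12M^{1/3}.
\]
If $b>T_M$, we apply \eqref{MX} with initial time $T_M/2$. By Lemma~\ref{lem:small},
\[
u_x(b,\cdot)\le\frac2{T_M}+C\big(M^{5/6}\big)^{2/5}\le CM^{1/3}.
\]

\medskip
\noindent{\bf 4. Minimizers issuing from one point.} Let $x_1<x_2$ be points of continuity of $u(b,\cdot)$. Suppose that minimizers $\gamma_1,\gamma_2$ on $[0,b]$ end at these points and start at a common point $y_0$. By (P3), $\delta=\gamma_2-\gamma_1$ is positive on $]0,b]$. Integrating $t\ddot\delta$ by parts and using \eqref{EL} and (P1), we find
\begin{equation}\label{fan}
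\frac{u(b,x_2)-u(b,x_1)}{x_2-x_1}-\frac1b=\frac1{b\,\delta(b)}\int_0^bt\int_{\gamma_1(t)}^{\gamma_2(t)}(u+\varphi)\,dx\,dt\,.
\end{equation}
The left side is a lower bound for $\Omega_q(\norm{\bar u}_q)$. By (P3), a minimizer on $[0,t]$ which ends strictly between $\gamma_1(t)$ and $\gamma_2(t)$ also starts at $y_0$. We will use this, together with (P1), to estimate $u$ between the two curves.

\medskip
\noindent{\bf 5. Lower bound for large data.} Let $0<T\le\frac1{200}$ and $R\ge2$. Put $b=T(1-1/R)\ge T/2$ and, for $0\le t\le b$,
\[
\beta(t)=R\,\frac{T-t}T\,,\qquad\lambda(t)=1+\ln\frac T{T-t}\,.
\]
We will use that
\begin{equation}\label{lam}
\lambda(t)\le\frac T{T-t}\,,\qquad\int_t^b\lambda\,d\sigma\le2(T-t)\lambda(t).
\end{equation}
Let $w(t,\cdot)$ be the piecewise linear function which vanishes outside $[0,2R]$ and has vertices $(0,0)$, $(\beta(t),-R/T)$, $(2R,0)$. Its non-zero slopes are $-\frac1{T-t}$ and $\frac1{T+t}$, and it solves Burgers' equation. We consider the data
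\[
\bar u=w(0,\cdot)-10\,\chi_{[-30T,\,y_0]}\,,\qquad y_0=-10T,
\]
for which $\norm{\bar u}_q\le2R^{1+1/q}/T$.

The function $v(t,x)=w(t,x-t)$ satisfies
\[
v_t+(v^2/2)_x=-v_x=K*v-K*v_{xx}\,.
\]
The measure $v_{xx}(t,\cdot)$ has total mass at most $\frac4{T-t}$, and $\norm{\bar u-v(0)}_1=200T\le1$. Hence \eqref{kato} and Gronwall's inequality give $\norm{u(t)-v(t)}_1\le5\lambda(t)$. Since $|K*v|=|G*v_x|\le\frac1{T-t}$, it follows that
\begin{equation}\label{close}
|\varphi-G*v|\le3\lambda(t),\qquad|\varphi_x|\le\frac1{T-t}+3\lambda(t)\le\frac2{T-t}\,.
\end{equation}
By \eqref{EL}, every minimizer starting at time $0$ thus satisfies
\begin{equation}\label{free}
|\dot\gamma(t)-\dot\gamma(0)|\le2\ln\frac T{T-t}\,,\qquad|\gamma(t)-\gamma(0)-t\dot\gamma(0)|\le2t\,.
\end{equation}

By (P2), no minimizer starts at the downward jump $-30T$, and $\dot\gamma(0)=\bar u(\gamma(0))$ if $\gamma(0)\notin\{-30T,y_0\}$. The quantity $\gamma(0)+b\dot\gamma(0)$ is therefore larger than $y_0$ if $\gamma(0)>y_0$, and smaller than $y_0-10b$ if $\gamma(0)<y_0$. By \eqref{free}, all minimizers on $[0,b]$ ending in $]y_0-8b,\,y_0-2b[$ start at $y_0$. Choose $x_1,x_2$ in this interval as in Step 4, with $x_2-x_1\ge4b\ge2T$.

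A minimizer starting at $y_0$ has $\dot\gamma(0)\in[-10,0]$. So it satisfies $|\dot\gamma|\le10\lambda$ and $-23T\le\gamma(t)-t\le0$. For almost every $x\in[\gamma_1(t),\gamma_2(t)]$ we thus have $|u(t,x)|\le10\lambda(t)$ and
\[
[G*v](t,x)=\frac{e^{x-t}}2\int_0^\infty e^{-z}|w(t,z)|\,dz\ge F(t):=\frac{e^{-23T}}{2(T-t)}\int_0^{\beta(t)}ze^{-z}dz\,.
\]
By \eqref{close}, $u+\varphi\ge F-13\lambda$ between the two curves. Hence the right side of \eqref{fan} is at least
\[
\int_0^b\kappa\,(F-13\lambda)\,dt\,,\qquad\kappa(t)=\frac{t\,\delta(t)}{b\,\delta(b)}\,.
\]
From $|\dot\delta|\le20\lambda$, $\delta(b)\ge2T$ and \eqref{lam} we obtain
\[
|\kappa(t)-1|\le22\,\frac{T-t}T\,\lambda(t)\le22.
\]
Since $0\le F\le\frac1{2(T-t)}$ and $\int_0^b\lambda\le2T$, the integral is at least $\int_0^bF\,dt-C$. Taking $\beta$ as the variable of integration,
\[
\int_0^bF\,dt=\frac{e^{-23T}}2\int_1^R\big(1-(1+\beta)e^{-\beta}\big)\frac{d\beta}\beta\ge\frac{e^{-23T}}2(\ln R-1).
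\]
We conclude that
\[
\Omega_q\big(2R^{1+1/q}/T\big)\ge\tfrac12e^{-23T}\ln R-C.
\]
For large $M$, the choice $T=1/\ln M$, $R=(MT/2)^{q/(q+1)}$ gives
\begin{equation}\label{lowlarge}
\Omega_q(M)\ge\frac q{2(q+1)}\big(\ln M-\ln\ln M\big)-C.
\end{equation}

\medskip
\noindent{\bf 6. Lower bound for small data.} For $0<\ell\le\frac1{16}$, let
\[
\bar u=\alpha\,\chi_{[0,\ell]}\,,\qquad\alpha=\ell^2,\qquad b=\frac1{100B\ell}\,.
\]
Then $\norm{\bar u}_q=\ell^{2+1/q}$, $\alpha b\le\ell$ and $b\le T_{\ell^3}$. By Lemma~\ref{lem:small} and \eqref{EL}, the velocity of a minimizer varies by at most $B\ell^3b=\alpha/100$ during $[0,b]$.

By (P2), a minimizer on $[0,b]$ with $\gamma(0)<0$ has $\gamma(b)\le\alpha b/100$, while one with $\gamma(0)>0$ has $\gamma(b)\ge99\alpha b/100$. Those ending in $[\alpha b/3,2\alpha b/3]$ therefore start at $0$. Choose $x_1,x_2$ in this interval as in Step 4, with $x_2-x_1\ge\alpha b/4$. Then
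\[
\dot\delta\ge\frac\alpha4-\frac\alpha{50}\ge\frac\alpha5\,,\qquad\delta(t)\ge\frac{\alpha t}5\,,\qquad\delta(b)\le\frac{\alpha b}3\,.
\]
Between the two curves we have
\[
u(t,x)\ge\frac xt-\frac\alpha{100}\ge\frac\alpha3-\frac\alpha{50}\ge\frac\alpha4\,,\qquad|\varphi|\le\frac12\norm{\bar u}_2\le\frac\alpha8\,.
\]
So \eqref{fan} yields
\begin{equation}\label{lowsmall}
\Omega_q\big(\ell^{2+1/q}\big)\ge\frac3{\alpha b^2}\int_0^bt\cdot\frac\alpha8\cdot\frac{\alpha t}5\,dt=\frac{\alpha b}{40}=\frac\ell{4000B}\,.
\end{equation}
As $\Omega_q$ is non-decreasing, \eqref{lowlarge} and \eqref{lowsmall} imply the lower bounds in (i) and (ii).

\medskip
\noindent{\bf 7. Large times.} It suffices to show that
\begin{equation}\label{16}
\limsup_{t\to\infty}\norm{(u+\varphi)(t)}_\infty\le16\,,
\end{equation}
because then \eqref{slope} with $\tau=\frac12$ gives $u_x\le2+\frac83+o(1)$ as $t\to\infty$.

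Take any $t_n\to\infty$ and $x_n\in\R$, and set $u_n(t,x)=u(t_n+t,x_n+x)$. By \eqref{amp2} and \eqref{main}, both $|u|$ and $u_x$ are bounded above for $t\ge1$. This gives uniform local bounds on the variation of $u_n$ in $x$ and, by the equation, on its Lipschitz constant in $t$ with values in $\bL^1_{loc}(\R)$. A subsequence therefore converges in $\bL^1_{loc}(\R)$, locally uniformly in $t$, to a bounded entropy solution $u^*\in BV_{loc}(\R^2)$ of the equation in \eqref{BP}. The potentials converge locally uniformly to $\varphi^*=G*u^*$.

The non-negative measure $u\varphi_x-(u^2/2)_t-(u^3/3)_x$ has total mass at most $\frac12\norm{\bar u}_2^2$. Hence the corresponding measure for $u^*$ vanishes. For a $BV$ solution, the production of every entropy is concentrated on the jump set, and a jump of size $j$ dissipates energy at the rate $j^3/12$; see \cite{D}. Thus $u^*$ has no jumps and satisfies all entropy inequalities with equality. It follows that $u^*(-t,-x)$ is also an entropy solution. Its source is Lipschitz in $x$, so the classical Oleinik estimate for balance laws bounds $u^*_x$ from below. Hence $u^*$ is Lipschitz continuous.

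Let $U^*\in C^1(\R^2)$ satisfy $U^*_x=u^*$ and $U^*_t=\varphi^*-(u^*)^2/2$. Along any Lipschitz curve,
\[
\frac d{dt}U^*(t,\gamma)=\frac12\dot\gamma^2+\varphi^*-\frac12(\dot\gamma-u^*)^2.
\]
So \eqref{LO} holds for $U^*$, and the integral curves of $u^*$ are minimizers. The proof of Lemma~\ref{lem:key} uses only \eqref{LO} and the boundedness of the solution. Applying it to the integral curve through the origin on $[-\frac18,\frac18]$, we get $|(u^*+\varphi^*)(0,0)|\le16$.

Finally, the functions $u_n(0,\cdot)$ are uniformly one-sided Lipschitz and have a continuous limit, so they converge locally uniformly. Since $t_n$ and $x_n$ were arbitrary, \eqref{16} follows.
\end{proof}

\section{Growth of the $\bL^1$-norm}\label{sec:4}

The idea is to cut the data into pieces which hardly interact up to time $t$, and to apply Lemma~\ref{lem:small} to each piece. The cutting uses a weighted $\bL^1$ estimate, in the spirit of \cite[Proposition 3.1]{MX}.

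\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{GN1} we may assume that $t\ge1$.

\medskip
\noindent{\bf 1. Localization.} Let $v$ be a solution with bounded data and $\norm{\bar v}_1\le M$. Given an interval $I$, put $\eta(x)=e^{-\dist(x,I)/2}$. Then $|\eta'|\le\eta/2$ and $|K|*\eta\le2\eta$. Hence \eqref{kato} gives
\[
\frac d{d\sigma}\int\eta\,|u-v|\,dx\le\Big[2+\frac{\norm{u(\sigma)}_\infty+\norm{v(\sigma)}_\infty}4\Big]\int\eta\,|u-v|\,dx\,.
\]
By \eqref{amp2}, there is an integer $\rho$, depending only on $t$ and $M$, such that $4\le\rho\le Ct\sqrt{1+M}$ and the integral of the bracket over $[0,t]$ is at most $\rho/2$. Therefore
\begin{equation}\label{loc}
\int_I|u(t)-v(t)|\,dx\le\int_\R e^{(\rho-\dist(x,I))/2}\,|\bar u-\bar v|\,dx\,.
\end{equation}

Let $I_k=[k\rho,(k+1)\rho[$ and $J_k=I_{k-1}\cup I_k\cup I_{k+1}$. Denote by $u_k$ the solution with data $\bar u\chi_{J_k}$, and put $M_k=\norm{\bar u\chi_{J_k}}_1$, so that $\sum_kM_k=3M$. If $x\in I_j$ and $|j-k|\ge2$, then $\dist(x,I_k)\ge(|j-k|-1)\rho$. Summing \eqref{loc} over $k$, with $I=I_k$ and $v=u_k$, and using $2\sum_{n\ge0}e^{-n\rho/2}\le3$, we obtain
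\begin{equation}\label{sum}
\norm{u(t)}_1\le3M+\sum_k\norm{u_k(t)}_{\bL^1(I_k)}\,.
\end{equation}

\medskip
\noindent{\bf 2. Upper bounds.} Let $h(m)=\min\{m\sqrt t,\,m^{5/6}\}$. We claim that
\begin{equation}\label{piece}
\norm{u_k(t)}_{\bL^1(I_k)}\le M_k+C\sqrt\rho\;h(M_k).
\end{equation}
This is trivial if $M_k=0$. If $t\le T_{M_k}$, then $h(M_k)=M_k\sqrt t$, and \eqref{piece} follows from \eqref{small2} and the Cauchy--Schwarz inequality. If $t>T_{M_k}$, then Lemma~\ref{lem:small} gives $\norm{u_k(t)}_2\le CM_k^{5/6}\le Ch(M_k)$, and \eqref{piece} follows again.

The function $h$ is concave and $h(0)=0$, so it is subadditive. Thus $\sum_kh(M_k)\le3\sum_jh(m_j)$. Together with \eqref{sum}, \eqref{piece} and $\sqrt\rho\le C(1+M)^{1/4}\sqrt t$, this proves \eqref{growth}.

To obtain \eqref{growth2}, replace \eqref{piece} by the bound $\norm{u_k(t)}_{\bL^1(I_k)}\le\sqrt\rho\,\norm{\bar u}_{\bL^2(J_k)}$, which follows from \eqref{MX}, and note that $M\le\norm{\bar u}_X$.

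\medskip
\noindent{\bf 3. Lower bound.} Fix a real Schwartz function $\phi\ne0$ whose Fourier transform is supported in $\{\frac12\le|\xi|\le1\}$, and set $z(t)=E_t\phi$. Since $\omega''\ne0$ on this set, van der Corput's lemma gives $\norm{z(t)}_\infty\le Ct^{-1/2}$. Hence
\[
\norm{z(t)}_1\ge\frac{\norm{z(t)}_2^2}{\norm{z(t)}_\infty}\ge C^{-1}\sqrt t\,.
\]
The function $\varepsilon z$ solves the equation in \eqref{BP} with the additional source $\varepsilon^2zz_x$, and $\norm{zz_x}_1\le\norm\phi_2\norm{\phi'}_2$. By \eqref{kato} and Gronwall's inequality, the solution with data $\bar u=\varepsilon\phi$ satisfies $\norm{u(t)-\varepsilon z(t)}_1\le Ce^t\varepsilon^2$. For fixed $t$ and sufficiently small $\varepsilon>0$, we thus have $M\le1$ and $\norm{u(t)}_1\ge C^{-1}\sqrt t\,\norm{\bar u}_X$.
\end{proof}

\end{document}
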